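# Long time behaviour of Maxwell's equations in general passive materials: a necessary and sufficient condition for energy decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the homogeneous isotropic passive media in which the electromagnetic energy of every divergence free solution tends to zero. No rationality, regularity or lower bound on the losses is assumed. For decay in the mean, the condition is that almost no propagating frequency has a positive group velocity and that no real pole of one material law is a zero of the other. We also compute the energy that remains in a partly transparent medium. Losses turn out to be unnecessary: undamped Lorentz oscillators of arbitrarily small total strength can absorb all the energy, although generically more than a quarter of it comes back at arbitrarily late times. For non-magnetic media, weak dissipation is exactly the condition under which decay survives all such perturbations. The sufficient conditions extend to non-magnetic composites of arbitrary geometry, for almost every size of the structure.

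## 1 Introduction

### 1.1 Motivation

We ask which linear, isotropic, passive materials absorb all the electromagnetic energy given to them. In units where $\varepsilon_0=\mu_0=1$, the evolution problem is

$$
\partial_t\mathbf D-\nabla\times\mathbf H=0,\qquad \partial_t\mathbf B+\nabla\times\mathbf E=0\qquad\text{in }\mathbb R^3\times(0,\infty),\tag{1.1}
$$

with divergence free initial data $(\mathbf E,\mathbf H)(0)=(\mathbf D,\mathbf B)(0)=(\mathbf E_0,\mathbf H_0)\in L^2(\mathbb R^3)^6$. Set $\widetilde u(z)=\int_0^\infty \mathrm e^{izt}u(t)\,dt$ for $z$ in the upper half-plane $\mathbb C^+$. The constitutive laws are $\widetilde{\mathbf D}=\varepsilon\widetilde{\mathbf E}$ and $\widetilde{\mathbf B}=\mu\widetilde{\mathbf H}$. In any passive medium [3, 4],

$$
\varepsilon(z)=1+\int_{\mathbb R}\frac{d\nu_e(\xi)}{\xi^2-z^2},\qquad \mu(z)=1+\int_{\mathbb R}\frac{d\nu_m(\xi)}{\xi^2-z^2},\tag{1.2}
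$$

where $\nu_e,\nu_m$ are even positive measures that integrate $(1+\xi^2)^{-1}$. We make no other assumption. The electromagnetic energy is

$$
\mathcal E(t)=\tfrac12\big(\|\mathbf E(t)\|_{L^2}^2+\|\mathbf H(t)\|_{L^2}^2\big).
$$

**Definition 1.1.** The medium is *dissipative* if $\mathcal E(t)\to0$ as $t\to\infty$ for all data. It is *dissipative in the mean* if $T^{-1}\int_0^T\mathcal E(t)\,dt\to0$ for all data.

The functions $\varepsilon$ and $\mu$ have boundary values at almost every real frequency $\omega$. The medium is *lossless* if these values are almost all real. It satisfies the *weak dissipation* assumption if

$$
\operatorname{Im}\big(\omega\varepsilon(\omega)\big)+\operatorname{Im}\big(\omega\mu(\omega)\big)>0\quad\text{for a.e. }\omega\in\mathbb R.\tag{WD}
$$

We call it *non-magnetic* if $\mu=1$ and $\nu_e(\{0\})=0$. The second requirement excludes an undamped Drude term, which sustains static magnetic fields.

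The known results are sufficient conditions. Figotin and Schenker [9] proved decay under a strict lower bound on the losses of all components of the field. Nicaise and Pignotti [12] obtained rates in bounded domains for regular memory kernels. Cassier, Joly and Rosas Martínez studied finite sums of Lorentz oscillators, first all damped [5] and then with at least one of them damped [6]. The latter hypothesis is (WD) for those models. Under it and two irreducibility assumptions, they proved decay and found its optimal rates.

To our knowledge, no necessary and sufficient condition was known in the class (1.2). This paper provides:

- such a condition for each notion in Definition 1.1, and a formula for the residual energy (Theorem 1.2);
- lossless media that are dissipative, and lossless media whose energy decays in the mean but returns infinitely often (Theorem 1.6);
- decay in composites of arbitrary geometry, and in cavities containing an arbitrarily small inclusion, for almost every dilation (Theorem 7.1).

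Our subject is the limit of the energy. Apart from Example 1.5, we do not give rates.

The method adapts the theory of rank one perturbations, with the wave number as coupling constant. The averaging argument and the integrals (1.7) come from the work of Simon and Wolff [15] and from Aleksandrov's disintegration theorem [7]. The Maxwell symbol is indefinite, however, and its averaged spectral measure can have a singular part. We compute that part with Poltoratski's theorem [13, 10]. Our constructions borrow from inner functions with small hyperbolic derivative [2], from the atomic frequency combs of quantum optics [1], and from category arguments in spectral theory [14].

The paper is organized as follows. Section 1.2 describes the solution and Section 1.3 states the results. Section 2 reduces the problem to a family of $2\times2$ matrix measures, which Section 3 splits into three parts. The two singular parts are computed in Sections 4 and 5. Section 6 studies perturbations by undamped oscillators. Section 7 proves the main theorems and extends them to heterogeneous media. The appendix contains a lemma on Fourier transforms of measures.

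### 1.2 Maxwell's equations in general passive media

Set $a(z)=z\varepsilon(z)$, $b(z)=z\mu(z)$ and $M=\operatorname{diag}(a,b)$. Let $\mathbb A(\mathbf E,\mathbf H)=(i\nabla\times\mathbf H,-i\nabla\times\mathbf E)$ be the self-adjoint Maxwell operator. For $\mathbf U=(\mathbf E,\mathbf H)$, problem (1.1) reads

$$
\widetilde{\mathbf U}(z)=-iR(z)\mathbf U_0,\qquad R(z)=(\mathbb A-M(z))^{-1}.
$$

The inverse exists because $\operatorname{Im}M(z)\ge\operatorname{Im}z$, and

$$
\operatorname{Im}\langle R\mathbf F,\mathbf F\rangle=\langle(\operatorname{Im}M)R\mathbf F,R\mathbf F\rangle\ge\operatorname{Im}z\,\|R\mathbf F\|^2.\tag{1.3}
$$

Since $M(i\eta)/(i\eta)\to I$ as $\eta\to\infty$, we have $-i\eta R(i\eta)\to I$ strongly. Hence there is a positive operator valued measure $\Sigma$ of total mass $I$ with

$$
R(z)=\int\frac{d\Sigma(\xi)}{\xi-z},\qquad \mathbf U(t)=\int\mathrm e^{-i\xi t}\,d\Sigma(\xi)\,\mathbf U_0.\tag{1.4}
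$$

This is the solution given by the conservative formulations of [4, 9], since it has the same Laplace transform. By Naimark's theorem, $\Sigma$ is the compression of a spectral measure. Thus, for bounded Borel $\phi$,

$$
\Big\|\int\phi\,d\Sigma\,\mathbf U_0\Big\|^2\le\int|\phi|^2\,d\langle\Sigma\mathbf U_0,\mathbf U_0\rangle.\tag{1.5}
$$

Plancherel's theorem gives

$$
\frac1T\int_0^T\mathcal E(t)\,dt\le\eta\int_{\mathbb R}\|R(x+i\eta)\mathbf U_0\|^2\,dx,\qquad\eta=1/T.\tag{1.6}
$$

We allow complex data, whose real and imaginary parts evolve separately.

### 1.3 Statement of the main results

#### 1.3.1 The limit of the energy

A Herglotz function, that is an analytic map $f:\mathbb C^+\to\mathbb C^+$, has a Nevanlinna measure $\nu_f$ defined by

$$
\operatorname{Im}f(z)=\operatorname{Im}z\,\Big(c_f+\int\frac{d\nu_f(\xi)}{|\xi-z|^2}\Big),\qquad c_f\ge0.
$$

In particular $\nu_a=\nu_e$ and $\nu_b=\nu_m$. For a measure $\sigma$, we write $\sigma^{\rm s}$ for its singular part and $\widehat\sigma(t)=\int\mathrm e^{-i\xi t}d\sigma(\xi)$. The minimum of two measures is $\sigma\wedge\sigma'$. Lebesgue measure is $|\cdot|$, and $d\mathfrak m=d\omega/(1+\omega^2)$.

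We attach four objects to the medium.

1. **The pass band.** Let $\mathcal N$ be the null set made of $0$ and of the points where $a$ or $b$ has no finite non-zero nontangential limit. We set
$$
\mathcal B=\{\omega\notin\mathcal N:\ \varepsilon(\omega),\mu(\omega)\in\mathbb R,\ \ \varepsilon(\omega)\mu(\omega)>0\}.
$$
With principal square roots, let $\mathcal D=ab$, $\kappa=\sqrt a\sqrt b$ and $Z=\sqrt b/\sqrt a$. On $\mathcal B$, the wave number $\kappa$ is real and the impedance $Z$ is positive.

2. **The transparent set.** Put
$$
J_e(\omega)=1+\int\frac{d\nu_e(\xi)}{(\xi-\omega)^2},\qquad J_m(\omega)=1+\int\frac{d\nu_m(\xi)}{(\xi-\omega)^2},\tag{1.7}
$$
and $\mathcal T=\{\omega\in\mathcal B: J_e(\omega)+J_m(\omega)<\infty\}$. This is the part of $\mathcal B$ where the group index $n_g=\frac12(ZJ_e+Z^{-1}J_m)$ is finite.

3. **The resonant measure.** This is the finite measure
$$
\rho=\nu_{-1/a}^{\rm s}\wedge\nu_m^{\rm s}+\nu_{-1/b}^{\rm s}\wedge\nu_e^{\rm s}.
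$$

4. **The phase matching function.** With a supremum over Borel functions $\theta:\mathbb R\to\mathbb R$,
$$
\Lambda(t)=\sup_\theta\Big|\int_{\mathcal B}\mathrm e^{i(\theta(\mathcal D(\omega))-\omega t)}\,d\mathfrak m(\omega)\Big|.
$$

**Theorem 1.2.** *Consider any passive medium (1.2).*

1. *It is dissipative if and only if $\widehat\rho(t)\to0$ and $\Lambda(t)\to0$ as $t\to\infty$.*
2. *It is dissipative in the mean if and only if $\rho$ has no atom and $|\mathcal T|=0$.*
3. *Suppose that $\rho$ has no atom, and let $\mathbb E_0,\mathbb H_0$ be the unitary Fourier transforms of the data. Then*
$$
\lim_{T\to\infty}\frac1T\int_0^T\mathcal E(t)\,dt=\frac12\int_{\mathcal T}\frac{\varepsilon+\mu}{\mu J_e+\varepsilon J_m}\,q(\omega)\,d\omega,\tag{1.8}
$$
*where*
$$
q(\omega)=\frac12\int_{|\mathbf k|=|\kappa(\omega)|}\Big|Z^{1/2}\,\mathbb E_0+\operatorname{sgn}(\kappa)\,Z^{-1/2}\,\mathbb H_0\times\frac{\mathbf k}{|\mathbf k|}\Big|^2dS(\mathbf k).
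$$

Assumption (WD) gives $|\mathcal B|=0$, hence $\Lambda=0$ and $|\mathcal T|=0$. If $\mu=1$, then $\rho=\delta_0\wedge\nu_e^{\rm s}$. We obtain the following.

**Corollary 1.3.** *Under (WD), the medium is dissipative if and only if $\widehat\rho(t)\to0$. A non-magnetic medium has $\rho=0$. It is therefore dissipative under (WD), and dissipative in the mean if and only if $|\mathcal T|=0$.*

**Remark 1.4.** By (F2) below, $\omega$ is an atom of $\rho$ exactly when
$$
\nu_m(\{\omega\})>0,\qquad a(\omega)=0,\qquad J_e(\omega)<\infty,
$$
or when the same holds with the electric and magnetic roles exchanged. For rational laws, $\rho=0$ means that no real pole of one of $a,b$ is a zero of the other. For the limit of $\mathcal E$, assumption $(\mathrm H_1)$ of [6] can thus be dropped, and the restriction of $(\mathrm H_2)$ to the real axis is necessary and sufficient under (WD).

**Example 1.5.** Let $\gamma>1$ and
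$$
\nu_e=\nu_m=\sum_{n\ge1}2^{-\gamma n}\sum_{j\text{ odd}}\delta_{j2^{-n}}.
$$
This is a Lorentz medium with no damping. The set $\mathcal B$ has full measure, and $\rho=0$ because $a=b$. Moreover,
$$
J_e(\omega)=1+\frac{\pi^2}4\sum_{n\ge1}\frac{2^{(2-\gamma)n}}{\cos^2(\pi2^{n-1}\omega)}.
$$
The series diverges everywhere if $\gamma\le2$. It converges almost everywhere if $\gamma>2$, as one sees by integrating the cube roots of its terms. The medium is therefore dissipative in the mean exactly when $\gamma\le2$.

For $\gamma<2$, the nearest atom of a generation with $2^{-n}\simeq\eta$ gives $\operatorname{Im}a(x+i\eta)\ge c\eta^{\gamma-1}$ for small $\eta$. By (1.3) and (1.6), the mean energy is then $O(T^{\gamma-2})\mathcal E(0)$.

#### 1.3.2 Optimality of the conditions

The first criterion of Theorem 1.2 involves two oscillatory integrals. Neither can be avoided.

Every even singular probability measure $\lambda$ is the resonant measure of a medium satisfying (WD). Indeed, take $-1/a(z)=\int(\xi-z)^{-1}d\lambda(\xi)$ and $\nu_m=\lambda+\mathfrak m$. Then $-1/b$ is locally bounded up to the real axis, so $\rho=\lambda$. Deciding dissipativity thus contains the problem of deciding whether $\widehat\lambda(t)\to0$.

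To discuss $\Lambda$, let $\mathcal X$ be the set of finite, even, positive, purely atomic measures with no atom at $0$. It is complete for the total variation distance. For $\nu\in\mathcal X$, set
$$
\varepsilon_\nu(z)=\varepsilon(z)+\int\frac{d\nu(\xi)}{\xi^2-z^2}.
$$
This adds countably many undamped Lorentz oscillators of total strength $\nu(\mathbb R)$. It changes the losses only on a null set of frequencies.

**Theorem 1.6.** *Let $\varepsilon$ be any non-magnetic medium, for instance the vacuum.*

1. *The medium $\varepsilon_\nu$ is dissipative for a dense set of $\nu\in\mathcal X$.*
2. *If (WD) fails, there is a dense $G_\delta$ set of $\nu\in\mathcal X$ for which $\varepsilon_\nu$ is dissipative in the mean but not dissipative.*
3. *If $\varepsilon$ is lossless, then for each $\nu$ in this $G_\delta$ set there are times $t_n\to\infty$ such that every solution in the medium $\varepsilon_\nu$ satisfies*
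$$
\liminf_{n\to\infty}\mathcal E(t_n)\ge2\mathrm e^{-2}\,\mathcal E(0).
$$

*In particular, (WD) holds if and only if $\varepsilon_\nu$ is dissipative for every $\nu\in\mathcal X$.*

## 2 Fourier reduction

Let $\mathbb E,\mathbb H$ be the spatial Fourier transforms of the fields, and let $k=|\mathbf k|$. Denote by $W(\mathbf k,t)$ the $2\times3$ matrix with rows $\mathbb E$ and $\mathbb H\times\mathbf k/k$. On divergence free fields, $\mathbb A$ exchanges these rows and multiplies them by $k$. Thus $R(z)$ becomes

$$
R_k(z)=\begin{pmatrix}-a&k\\k&-b\end{pmatrix}^{-1}=\frac1{k^2-\mathcal D}\begin{pmatrix}b&k\\k&a\end{pmatrix}=\int\frac{d\Sigma_k(\xi)}{\xi-z},\tag{2.1}
$$

where $\Sigma_k$ is a positive $2\times2$ matrix measure of total mass $I$. We have $W(\mathbf k,t)=\widehat\Sigma_k(t)W_0(\mathbf k)$ and $\|\widehat\Sigma_k(t)\|\le1$. Hence

$$
2\mathcal E(t)=\int_0^\infty\operatorname{tr}\big(\widehat\Sigma_k(t)Q(k)\widehat\Sigma_k(t)^*\big)dk,\qquad Q(k)=\int_{|\mathbf k|=k}W_0W_0^*\,dS.\tag{2.2}
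$$

For every bounded interval $K\subset(0,\infty)$, there are data with $Q=\mathbf 1_KI$. It suffices to take the rows of $W_0$ orthogonal to each other and to $\mathbf k$, with the appropriate length.

**Definition 2.1.** A measurable family $(\sigma_k)_{k>0}$ of measures with uniformly bounded total variation is a *Rajchman family* if $k\mapsto\widehat\sigma_k(t)$ tends to $0$ in measure on bounded intervals as $t\to\infty$.

By Lemma A.1, this property passes from a positive family to any family that is absolutely continuous with respect to it.

**Lemma 2.2.** *The medium is dissipative if and only if $(\operatorname{tr}\Sigma_k)$ is a Rajchman family.*

*Proof.* For necessity, take $Q=\mathbf 1_KI$ in (2.2). Conversely, the entries of $\Sigma_k$ are absolutely continuous with respect to its trace, so they are Rajchman families. Dominated convergence in (2.2) gives $\mathcal E(t)\to0$. ∎

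## 3 Modal analysis

### 3.1 Boundary behaviour of Herglotz functions

We use three known facts about Herglotz functions $f$ and $g$.

**(F1)** (Fatou, de la Vallée Poussin; see [7].) The function $f$ has a finite non-zero nontangential limit $f(\omega)$ almost everywhere. The absolutely continuous part of $\nu_f$ has density $\pi^{-1}\operatorname{Im}f(\omega)$. The singular part is carried by the points where $\operatorname{Im}f\to\infty$ nontangentially.

**(F2)** (Aronszajn, Donoghue; see [15].) Let $J_f(\omega)=\lim_{\eta\downarrow0}\operatorname{Im}f(\omega+i\eta)/\eta\in(0,\infty]$. For real $k$, the measure of $(k-f)^{-1}$ has an atom at $\omega$ if and only if $J_f(\omega)<\infty$ and $f(\omega)=k$. Its mass is then $1/J_f(\omega)$. If $J_f(\omega)=\infty$, then $\operatorname{Im}f(z)/\operatorname{Im}z\to\infty$ nontangentially at $\omega$.

**(F3)** (Poltoratski [13, 10].) For $\nu_g^{\rm s}$-almost every $\omega$,
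$$
\lim_{\eta\downarrow0}\frac{f(\omega+i\eta)}{g(\omega+i\eta)}=\frac{d\nu_f}{d\nu_g}(\omega)\in[0,\infty).
$$
The right side is the density of the part of $\nu_f$ that is absolutely continuous with respect to $\nu_g$.

Poltoratski's theorem is usually stated as follows: for a finite measure $\lambda$ and $\phi\in L^1(\lambda)$, the quotient of the Cauchy transforms of $\phi\lambda$ and $\lambda$ tends to $\phi$ at $\lambda^{\rm s}$-almost every point. To get (F3), apply it on bounded intervals to $\lambda=\nu_f+\nu_g$. The remaining terms of $f$ and $g$ are locally bounded, whereas $|g|\to\infty$.

### 3.2 The dispersion relation

The function $\kappa$ is Herglotz and $\kappa(i\eta)/(i\eta)\to1$ as $\eta\to\infty$. For $k\in\mathbb R$, there is therefore a probability measure $\tau_k$ with
$$
g_k(z):=\frac1{k-\kappa(z)}=\int\frac{d\tau_k(\xi)}{\xi-z}.
$$
Since $\int_{\mathbb R}\operatorname{Im}g_k(z)\,dk=\pi$ for all $z$, Tonelli's theorem and uniqueness of the Nevanlinna measure give Aleksandrov's identity

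$$
\int_{\mathbb R}\tau_k\,dk=\text{Lebesgue measure}.\tag{3.1}
$$

The measures $\tau_{\pm k}$ take over the role played for rational laws by the roots of the dispersion relation $\mathcal D(\omega)=k^2$. Indeed,

$$
R_k=\frac{g_k+g_{-k}}{2\kappa}\begin{pmatrix}b&k\\k&a\end{pmatrix}.\tag{3.2}
$$

### 3.3 Main lines of the analysis

We split the frequency axis into three sets that do not depend on $k$:

$$
\Sigma_k=\Sigma_k|_{\mathbb R\setminus(\mathcal B\cup\mathcal N)}+\Sigma_k|_{\mathcal B}+\Sigma_k|_{\mathcal N}.\tag{3.3}
$$

Two numbers of the closed upper half-plane have a positive product only if both are real with the same sign. Thus $\mathcal D(\omega)\ne k^2$ outside $\mathcal B\cup\mathcal N$, and $R_k$ has a finite limit there. By (F1), the first term of (3.3) is absolutely continuous, and it vanishes if the medium is lossless.

We shall see that the second term is governed by $\tau_{\pm k}$, and the third by the single measure $\rho$.

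## 4 Analysis of the pass band

For $k>0$ and $\omega\in\mathcal B$, set
$$
\gamma_k=(\tau_k+\tau_{-k})|_{\mathcal B},\qquad \Pi(\omega)=\frac12\begin{pmatrix}Z&\operatorname{sgn}\kappa\\ \operatorname{sgn}\kappa&Z^{-1}\end{pmatrix}.
$$
The matrix $\Pi$ is non-negative of rank one. By (3.1),

$$
\int_0^\infty\gamma_k\,dk=\mathbf 1_{\mathcal B}\,d\omega.\tag{4.1}
$$

**Lemma 4.1.** *For every $k>0$, the measure $\gamma_k$ is carried by $\mathcal B_k=\{\omega\in\mathcal B:|\kappa(\omega)|=k\}$, and $\Sigma_k|_{\mathcal B}=\Pi\gamma_k$. For $\omega\in\mathcal B_k$ we have $\gamma_k(\{\omega\})=1/n_g(\omega)$, with $1/\infty=0$.*

*Proof.* **Step 1: the carrier.** On $\mathcal B\setminus\mathcal B_k$, the functions $g_{\pm k}$ and $R_k$ have finite real limits. By (F1), their measures vanish there. On $\mathcal B_k$, one of $g_{\pm k}$ is unbounded, so $|\mathcal B_k|=0$. In particular $\gamma_k$ and $\Sigma_k|_{\mathcal B}$ are singular.

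**Step 2: the density.** By (3.2), $R_k/(g_k+g_{-k})\to\Pi$ at every point of $\mathcal B_k$. Apply (F3) with $f=g_k+g_{-k}$ and $g=\operatorname{tr}R_k$. The limit $1/\operatorname{tr}\Pi$ is positive, so $\operatorname{tr}\Sigma_k|_{\mathcal B}\ll\gamma_k$. A second application, with $f=\langle R_kw,w\rangle$ for $w\in\mathbb C^2\setminus\{0\}$ and $g=g_k+g_{-k}$, identifies the density as $\Pi$.

**Step 3: the atoms.** Let $\alpha=\arg a$ and $\beta=\arg b$. Then
$$
\frac{\operatorname{Im}\kappa}{|\kappa|}=\sin\frac{\alpha+\beta}2=\frac1{2\cos\frac{\alpha-\beta}2}\Big(\frac{\operatorname{Im}a}{|a|}+\frac{\operatorname{Im}b}{|b|}\Big).\tag{4.2}
$$
At a point of $\mathcal B$, $\alpha-\beta\to0$. Hence $J_\kappa=n_g$ on $\mathcal B$, and (F2) gives the masses. ∎

**Lemma 4.2.** *$(\gamma_k)$ is a Rajchman family if and only if $\Lambda(t)\to0$.*

*Proof.* By Lemma A.1, we may replace $\gamma_k$ by $\gamma_k'=(1+\omega^2)^{-1}\gamma_k$. Since $\mathcal D=k^2$ on $\mathcal B_k$, identity (4.1) gives
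$$
\Lambda(t)=\sup_\theta\Big|\int_0^\infty\mathrm e^{i\theta(k^2)}\widehat{\gamma_k'}(t)\,dk\Big|=\int_0^\infty|\widehat{\gamma_k'}(t)|\,dk.
$$
The integrand is bounded by $\gamma_k'(\mathbb R)$, which is integrable in $k$. Local convergence in measure is therefore equivalent to convergence in $L^1$. ∎

## 5 Analysis of the exceptional frequencies

By (3.1), $\tau_k(\mathcal N)=0$ for almost every $k$. The same is not true of $\Sigma_k$.

**Proposition 5.1.** *For almost every $k>0$, the measures $\operatorname{tr}\Sigma_k|_{\mathcal N}$ and $\rho$ are mutually absolutely continuous.*

*Proof.* Put $p=-1/a$, $\lambda=\nu_p+\nu_m$ and $w=d\nu_p/d\lambda\in[0,1]$. By (F1), $\lambda^{\rm s}$ is carried by $\mathcal N$.

**Step 1: a lower bound for each $k$.** By (2.1),
$$
R_k^{11}=\frac{pb}{b+k^2p}.
$$
At $\lambda^{\rm s}$-almost every point, (F3) gives $p/(p+b)\to w$ and $b/(p+b)\to1-w$. Thus
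$$
\frac{R_k^{11}}{p+b}\longrightarrow d_k:=\frac{w(1-w)}{1-w+k^2w}.
$$
Using (F3) again, we obtain
$$
\Sigma_k^{11}|_{\mathcal N}\ge d_k\,\lambda^{\rm s}.\tag{5.1}
$$

**Step 2: the average over $k$.** A residue computation gives
$$
G:=\int_0^\infty R_k^{11}\,dk=\frac{i\pi b}{2\kappa}=\frac\pi2\sqrt p\sqrt b.
$$
By Tonelli's theorem, $\nu_G=\int_0^\infty\Sigma_k^{11}dk$.

At $\nu_G^{\rm s}$-almost every point, $p/G$ and $b/G$ tend to the finite densities $d\nu_p/d\nu_G$ and $d\nu_m/d\nu_G$. Their product is $4/\pi^2$, so both are positive. Hence $\nu_G^{\rm s}\ll\lambda^{\rm s}$.

At $\lambda^{\rm s}$-almost every point, $G/(p+b)$ tends to $d\nu_G/d\lambda\ge0$, and its square tends to $\frac{\pi^2}4w(1-w)$. Therefore
$$
\nu_G^{\rm s}=\frac\pi2\sqrt{w(1-w)}\;\lambda^{\rm s}.
$$

**Step 3: conclusion.** Direct integration gives $\int_0^\infty d_k\,dk=\frac\pi2\sqrt{w(1-w)}$. The two sides of (5.1) thus have the same integral over $k$, namely the locally finite measure $\nu_G^{\rm s}$. Equality must hold in (5.1) for almost every $k$.

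Now $d_k>0$ exactly where $0<w<1$. So $\Sigma_k^{11}|_{\mathcal N}$ is equivalent to $\min(w,1-w)\lambda^{\rm s}=\nu_p^{\rm s}\wedge\nu_m^{\rm s}$. Exchanging $a$ and $b$ treats $\Sigma_k^{22}$. ∎

## 6 Perturbation by undamped oscillators

Throughout this section the medium is non-magnetic. A subscript $\nu$ refers to $\varepsilon_\nu$, so that $a_\nu(z)=a(z)+\int(\xi-z)^{-1}d\nu(\xi)$.

### 6.1 Orientation

A comb of oscillators with spacing $h$ behaves like an absorber until times of order $1/h$, and then gives energy back. In Section 6.2, each comb is masked by the finer ones. In Section 6.3, the teeth are shifted so that all frequencies give their energy back in phase.

### 6.2 Combs that absorb

Set $\beta(z)=\operatorname{Im}z\,|\kappa'(z)|/\operatorname{Im}\kappa(z)$. By the Schwarz–Pick lemma, $0\le\beta\le1$.

**Lemma 6.1.** *If $\beta(\cdot+i\eta)\to0$ in $\mathfrak m$-measure as $\eta\downarrow0$, then $\Lambda(t)\to0$.*

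*Proof.* For $t,\eta>0$, the residue theorem gives
$$
\int\mathrm e^{-i\omega t}g_k'(\omega+i\eta)\,d\omega=-2\pi t\,\mathrm e^{-\eta t}\,\widehat\tau_k(t).
$$
Moreover $\eta|g_k'|=\beta\operatorname{Im}g_k$. Taking $\eta=1/t$, we get
$$
\int_{\mathbb R}|\widehat\tau_k(t)|\,d\mathfrak m(k)\le\frac{\mathrm e}2\int\beta(\omega+i\eta)\,P_\eta(\omega)\,d\omega,
$$
where $P_\eta$ is the Poisson integral of $\int\tau_k\,d\mathfrak m(k)$. This finite measure is absolutely continuous by (3.1), so $P_\eta$ converges in $L^1$. The right side therefore tends to $0$, and $(\tau_k+\tau_{-k})$ is a Rajchman family. Lemmas A.1 and 4.2 conclude. ∎

**Lemma 6.2.** *For every $\delta>0$, there is $\nu\in\mathcal X$ with $\nu(\mathbb R)\le4\delta$ and $\Lambda_\nu(t)\to0$.*

*Proof.* **Step 1: construction.** Given $h_n$ with $1/h_n\in\mathbb N$, let $c_n$ have an atom of mass $h_n$ at each point of $h_n(\mathbb Z+\frac12)\cap[-n,n]$. Let $F_n$ be its Cauchy transform. Set
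$$
\nu=\delta\sum_{n\ge1}n^{-3}c_n,\qquad a_n=a+\delta\sum_{j\le n}j^{-3}F_j.
$$
Since $c_n$ has mass $2n$, we have $\nu(\mathbb R)\le4\delta$.

We choose the $h_n$ by induction. The function $a_{n-1}$ has finite nontangential limits almost everywhere. By Cauchy's estimate, $\eta\,a_{n-1}'(\omega+i\eta)\to0$ at these points. By Egorov's theorem, we can choose $h_n\le\min(h_{n-1}/2,n^{-3})$, with $h_0=1$, such that
$$
\eta\,|a_{n-1}'(\omega+i\eta)|\le n^{-3}\qquad\text{for }0<\eta\le h_n,\ \omega\notin Y_n,\tag{6.1}
$$
where $\mathfrak m(Y_n)\le1/n$.

**Step 2: the finer combs.** Fix $L>0$. Let $z=\omega+i\eta$ with $|\omega|\le L$ and $h_{n+1}<\eta\le h_n$, where $n\ge L+1$.

For $j>n$, the comb $c_j$ has at least $\eta/h_j$ atoms in $[\omega-\eta,\omega+\eta]$. Hence $\operatorname{Im}F_j(z)\ge\frac12$, and
$$
\operatorname{Im}a_\nu(z)\ge\frac\delta2\sum_{j>n}j^{-3}\ge c\,\delta\,n^{-2}.\tag{6.2}
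$$
The number $F_j'(z)$ is a Riemann sum for $\int_{-j}^j(\xi-z)^{-2}d\xi$. This integral has modulus at most $2$, and its integrand has total variation at most $4/\eta^2$. Thus $\eta|F_j'(z)|\le2\eta+4h_j/\eta$, and
$$
\sum_{j>n}j^{-3}\eta\,|F_j'(z)|\le10\,n^{-3}.\tag{6.3}
$$

**Step 3: conclusion.** For the remaining comb, $\eta|F_n'|\le\operatorname{Im}F_n$. Comparison with the full periodic comb gives
$$
\int_{-L}^L\operatorname{Im}F_n(\omega+i\eta)\,d\omega\le\pi(2L+1).
$$
By (6.1)–(6.3), for $\omega\in[-L,L]\setminus Y_n$,
$$
\frac{\eta\,(1+|a_\nu'(z)|)}{\operatorname{Im}a_\nu(z)}\le\frac{C_\delta}n\big(1+\operatorname{Im}F_n(z)\big).
$$
The left side therefore tends to $0$ in measure on $[-L,L]$.

Finally, $2\kappa_\nu'/\kappa_\nu=a_\nu'/a_\nu+1/z$, and (4.2) gives $2\operatorname{Im}\kappa_\nu/|\kappa_\nu|\ge\operatorname{Im}a_\nu/|a_\nu|$. Hence
$$
\beta_\nu\le\frac{\eta\,(|a_\nu'|+|\varepsilon_\nu|)}{\operatorname{Im}a_\nu}.
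$$
Since $\varepsilon_\nu$ has finite limits almost everywhere, Lemma 6.1 applies. ∎

### 6.3 Combs that produce an echo

Let $(\phi_j)_{j\ge1}$ be dense in the unit ball of $L^1(\mathbb R)$, and set $\|f\|_*=\sum_j2^{-j}|\int f\phi_j|$. This norm defines the weak-$*$ topology on bounded subsets of $L^\infty$. For $s,t>0$, put
$$
\Phi_{\nu,s,t}(\omega)=\mathbf 1_{\mathcal B_\nu}(\omega)\Big(\cos\big(s\kappa_\nu(\omega)\big)\mathrm e^{-i\omega t}+\mathrm e^{-1}\Big).
$$

**Lemma 6.3.** *For every $r>0$, there are $\nu\in\mathcal X$ and $s,t>1/r$ such that $\nu(\mathbb R)<r$ and $\|\Phi_{\nu,s,t}\|_*<r$.*

*Proof.* **Step 1: modulated combs.** Let $A\ge0$ be an even step function and $\varphi$ an odd real step function, both vanishing near $0$ and near infinity. Set
$$
\psi_t(\omega)=t\omega-\varphi(\omega),\qquad c_t=\frac2t\sum_{\psi_t(\xi)\in2\pi\mathbb Z}A(\xi)\,\delta_\xi\in\mathcal X.
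$$
As $t\to\infty$, the mass of $c_t$ tends to $\pi^{-1}\int A$. We claim that its Cauchy transform $F_t$ satisfies, in $\mathfrak m$-measure,
$$
F_t+A\cot\frac{\psi_t}2\longrightarrow A^\sharp,\qquad A^\sharp(\omega)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{A(\xi)}{\xi-\omega}\,d\xi.\tag{6.4}
$$
Indeed, let $\omega$ lie inside an interval where $A$ and $\varphi$ are constant. The other intervals contribute Riemann sums for the integral in (6.4). On the interval containing $\omega$, complete the atoms to an infinite arithmetic progression. Its symmetric sum is exactly $-A\cot(\psi_t/2)$. The added terms are Riemann sums over the complement of the interval. Since the principal value of $(\xi-\omega)^{-1}$ over $\mathbb R$ is zero, this proves (6.4).

By periodicity on each interval where $\varphi$ is constant, we also have
$$
\limsup_{t\to\infty}\mathfrak m\{|\cot(\psi_t/2)|>1/\vartheta\}\le2\vartheta\qquad(\vartheta>0).\tag{6.5}
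$$

**Step 2: choice of the parameters.** Fix $\vartheta\in(0,1)$. On $\mathcal B$, the function $Z=\kappa/a$ is even and $\kappa$ is odd. We make four choices, in this order.

1. Choose $A$ so that $|ZA/2-1|\le\vartheta^2$ on $\mathcal B$, outside a set of $\mathfrak m$-measure at most $\vartheta$.
2. Choose $K$ so that $|a|^{\pm1}$, $|\omega|^{\pm1}$ and $|A^\sharp|+A/\vartheta+1$ are at most $K$ outside another such set.
3. Choose $\delta<\min(r,K^{-2}/2)$ with $\delta\int A<r$, and set $s=1/\delta$. By Taylor's formula, we can take $\delta$ so small that
$$
\big|s\kappa\sqrt{1+\delta F/a}-s\kappa-ZF/2\big|\le\vartheta
$$
for all $F\in[-K,K]$, at the points of $\mathcal B$ where the bounds of item 2 hold.
4. Choose $\varphi$ so that $|\varphi-s\kappa-ZA^\sharp/2|\le\vartheta$ on $\mathcal B$, outside a third set of measure at most $\vartheta$.

Put $\nu=\delta c_t$ and take $t$ large. Then $\nu(\mathbb R)<r$. By (6.4) and (6.5), the following holds outside a set of measure at most $7\vartheta$. The number $F_t$ is real and $|F_t|\le K$, so $\mathbf 1_{\mathcal B_\nu}=\mathbf 1_{\mathcal B}$. On $\mathcal B$, we have $\kappa_\nu=\kappa\sqrt{1+\delta F_t/a}$ and
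$$
\big|s\kappa_\nu-\varphi+\cot(\psi_t/2)\big|\le4\vartheta.
$$
Outside that set, $\Phi_{\nu,s,t}$ thus differs by at most $4\vartheta$ from
$$
\Psi_t=\mathbf 1_{\mathcal B}\Big(\cos\big(\varphi-\cot(\psi_t/2)\big)\,\mathrm e^{-i(\psi_t+\varphi)}+\mathrm e^{-1}\Big).
$$
Both functions are bounded by $2$. If $\vartheta$ is small enough in terms of $r$, then $\|\Phi_{\nu,s,t}-\Psi_t\|_*<r/2$ for all large $t$.

**Step 3: the weak limit.** The function $\Theta(\zeta)=\exp\big(-\frac{1+\zeta}{1-\zeta}\big)$ is bounded and analytic in the unit disc. It satisfies $\Theta'(0)=-2/\mathrm e$ and $\Theta(\mathrm e^{i\psi})=\mathrm e^{-i\cot(\psi/2)}$. With $\zeta=\mathrm e^{i\psi}$,
$$
\cos\big(\varphi-\cot(\psi/2)\big)\mathrm e^{-i(\psi+\varphi)}=\tfrac12\,\bar\zeta\,\Theta(\zeta)+\tfrac12\,\mathrm e^{-2i\varphi}\,\overline{\zeta\,\Theta(\zeta)}.
$$
The mean over $\psi$ is $\Theta'(0)/2=-1/\mathrm e$, whatever the value of $\varphi$. Hence $\Psi_t\to0$ weak-$*$, and any sufficiently large $t$ works. ∎

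## 7 Proof of the main theorems

### 7.1 Proof of Theorem 1.2 (the criteria)

**Step 1: decay.** By Lemmas 2.2 and A.1, the medium is dissipative if and only if the traces of the three terms of (3.3) are Rajchman families.

- The first always is, by the Riemann–Lebesgue lemma.
- The second is equivalent to $\gamma_k$ by Lemma 4.1. By Lemma 4.2, its condition is $\Lambda(t)\to0$.
- The third is equivalent to $\rho$ by Proposition 5.1. Its condition is $\widehat\rho(t)\to0$.

**Step 2: decay in the mean.** Wiener's theorem and dominated convergence in (2.2) give
$$
\lim_{T\to\infty}\frac1T\int_0^T\mathcal E\,dt=\frac12\int_0^\infty\sum_{\omega}\operatorname{tr}\big(\Sigma_k(\{\omega\})\,Q(k)\,\Sigma_k(\{\omega\})\big)\,dk.
$$
All terms are non-negative. By Proposition 5.1, the points of $\mathcal N$ contribute nothing if $\rho$ has no atom. Otherwise their contribution is positive for $Q=\mathbf 1_KI$.

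On $\mathcal B$ we have $\Pi^2=(\operatorname{tr}\Pi)\Pi$ and $q=\operatorname{tr}(\Pi\,Q(|\kappa|))$. By Lemma 4.1 and (4.1), the points of $\mathcal B$ contribute
$$
\frac12\int_0^\infty\!\!\int\frac{\operatorname{tr}\Pi}{n_g}\,q\;d\gamma_k\,dk=\frac12\int_{\mathcal T}\frac{Z+Z^{-1}}{ZJ_e+Z^{-1}J_m}\,q\,d\omega.
$$
Since $Z^2=\mu/\varepsilon$, this is (1.8). It vanishes if $|\mathcal T|=0$. Otherwise it is positive for $Q=\mathbf 1_KI$ with $K$ large. ∎

### 7.2 Proof of Theorem 1.6 (optimality)

All the media $\varepsilon_\nu$ have $\rho=0$. Item 1 follows from Theorem 1.2 and from Lemma 6.2, applied to each $\varepsilon_{\nu_0}$ with $\nu_0\in\mathcal X$. Suppose now that (WD) fails.

**Step 1: continuity.** Let $\nu_j\to\nu$ in $\mathcal X$. By the weak type $(1,1)$ inequality for Cauchy transforms [7], the boundary values of $a_{\nu_j}$ converge in $\mathfrak m$-measure to those of $a_\nu$. Almost everywhere, they all have the same imaginary part and $a_\nu\ne0$. Therefore $\mathfrak m(\mathcal B_\nu)$ and $\|\Phi_{\nu,s,t}\|_*$ are continuous in $\nu$.

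**Step 2: open dense sets.** The following subsets of $\mathcal X$ are open:
$$
\begin{aligned}
\mathcal O&=\{\nu:\ \mathfrak m(\mathcal B_\nu)>0\},\\
\mathcal O_n'&=\{\nu:\ \exists\,\eta>0,\ \min_{|\omega|\le n}\operatorname{Im}a_\nu(\omega+i\eta)>n\eta\},\\
\mathcal O_n''&=\{\nu:\ \exists\,s,t>n,\ \|\Phi_{\nu,s,t}\|_*<1/n\}.
\end{aligned}
$$
To see that they are dense, fix $\nu\in\mathcal X$ and a small $\delta>0$.

Since (WD) fails, $\varepsilon_\nu$ is real and bounded on a subset of $(0,\infty)$ of positive measure. Let $\omega_0>0$ be a density point of that subset. Adding atoms of mass $\delta$ at $\pm\omega_0$ makes the permittivity positive on the part just to the left of $\omega_0$. So $\mathcal O$ is dense.

Next, add $\delta$ times a comb with spacing $h$ and masses $h$ on $[-n-1,n+1]$, as in Lemma 6.2. This increases $\operatorname{Im}a_\nu(\omega+ih)$ by at least $\delta/2$ on $[-n,n]$. Taking $h$ small shows that $\mathcal O_n'$ is dense. Finally, $\mathcal O_n''$ is dense by Lemma 6.3 applied to $\varepsilon_\nu$.

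**Step 3: proof of item 2.** By Baire's theorem, the intersection of these sets is a dense $G_\delta$. Take $\nu$ in it and drop the subscript. Since $J_e(\omega)\ge\operatorname{Im}a(\omega+i\eta)/\eta$, we have $J_e=\infty$ everywhere. The medium is thus dissipative in the mean.

There are also $s_n,t_n\to\infty$ such that
$$
\cos(s_n\kappa)\,\mathrm e^{-i\omega t_n}\longrightarrow-\mathrm e^{-1}\quad\text{weak-}*\text{ in }L^\infty(\mathcal B).\tag{7.1}
$$
On $\mathcal B$, $\cos(s_n\kappa)$ is the mean of the two functions $\mathrm e^{\pm is_n\sqrt{\mathcal D}}$. Hence $\liminf\Lambda(t_n)\ge\mathfrak m(\mathcal B)/\mathrm e>0$, and the medium is not dissipative.

**Step 4: proof of item 3.** In the lossless case, $\Sigma_k=\Pi\gamma_k$ for almost every $k$. Thus $\int_{\mathcal B}q\,d\omega=\int\operatorname{tr}Q\,dk=2\mathcal E(0)$. By (4.1) and (7.1),
$$
y_n:=\int_0^\infty\cos(s_nk)\operatorname{tr}\big(\widehat\Sigma_k(t_n)Q(k)\big)dk=\int_{\mathcal B}\cos(s_n\kappa)\,\mathrm e^{-i\omega t_n}q\,d\omega\longrightarrow-\frac{2\mathcal E(0)}{\mathrm e}.
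$$
The Cauchy–Schwarz inequality and the Riemann–Lebesgue lemma give
$$
|y_n|^2\le2\mathcal E(t_n)\int_0^\infty\cos^2(s_nk)\operatorname{tr}Q(k)\,dk=2\mathcal E(t_n)\big(\mathcal E(0)+o(1)\big).
$$
Item 3 follows. The last assertion of the theorem follows from item 2 and Corollary 1.3. ∎

### 7.3 Extension to heterogeneous media

Let $\Omega\subset\mathbb R^3$ be any open set, with perfectly conducting boundary. Thus
$$
\mathbb A(\mathbf e,\mathbf h)=(i\mathcal C^*\mathbf h,-i\mathcal C\mathbf e),
$$
where $\mathcal C$ is the curl with domain $H_0(\operatorname{curl};\Omega)$. Partition $\Omega$ into finitely many measurable phases, each filled with a non-magnetic medium $\varepsilon_j$. Section 1.2 applies with $a=a(\mathbf x,z)$ and $b=z$.

We take data orthogonal to $\ker\mathbb A$, which in $\mathbb R^3$ is the divergence free condition. *Dilating* the structure means dilating $\Omega$ and its partition while keeping the materials fixed.

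**Theorem 7.1.** *For almost every dilation, the following conclusions hold for all data.*

1. *If every phase is dissipative in the mean, then $T^{-1}\int_0^T\mathcal E\,dt\to0$. If every phase has $|\mathcal B_j|=0$, in particular under (WD), then $\mathcal E(t)\to0$.*
2. *Let $\Omega$ be bounded, connected and Lipschitz. Suppose that it is empty except for one medium, which fills a set $D$ of positive measure. If $J_e=\infty$ almost everywhere, then $T^{-1}\int_0^T\mathcal E\,dt\to0$. Under (WD), $\mathcal E(t)\to0$.*

For strong stability with a localized conductivity and no dispersion, see [16]. Step 1 below is a variant of spectral averaging as in [8], and Step 4 is the local smoothness argument going back to Kato [11].

*Proof.* After a change of variables, dilation by $1/k$ replaces $\mathbb A$ by $k\mathbb A$ on the fixed set $\Omega$. In this proof, $R_k$ and $\Sigma_k$ denote the corresponding objects of (1.4).

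**Step 1: a fixed null set is not charged.** Let $N\subset\mathbb R$ be a Borel null set containing $0$. Take $\mathbf v\in D(\mathcal C^*)$, $\mathbf f=\mathcal C^*\mathbf v$ and $z=\omega+i\eta\in\mathbb C^+$. For $\operatorname{Im}\zeta<0$, set
$$
\mathbf e=(\zeta\,\mathcal C^*\mathcal C-a(\cdot,z))^{-1}\mathbf f,\qquad G(\zeta)=\langle\mathbf e,\mathbf f\rangle.
$$
Then $\operatorname{Im}G\ge|\operatorname{Im}\zeta|\,\|\mathcal C\mathbf e\|^2$ and $|G|\le\|\mathcal C\mathbf e\|\,\|\mathbf v\|$. Hence $|G|\le\|\mathbf v\|^2/|\operatorname{Im}\zeta|$. It follows that $G(\zeta)=\int(\zeta-x)^{-1}d\alpha_z(x)$ for a positive measure $\alpha_z$ of mass at most $\|\mathbf v\|^2$.

Eliminating the magnetic field gives, with $u=k^2$,
$$
\operatorname{Im}\langle R_k(z)(\mathbf f,0),(\mathbf f,0)\rangle=\operatorname{Im}G(u/z)=\int\frac{u\eta}{|u-xz|^2}\,d\alpha_z(x).
$$
Integrate this kernel over $u\in[1/P,P]$. The result is at most $4\eta P^2$ if $|xz|\le1/(2P)$, and at most $\pi P/|x|$ otherwise. In both cases it is at most $2\pi P^2|z|$.

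The average in $u$ of the measures $\langle\Sigma_k(\mathbf f,0),(\mathbf f,0)\rangle$ is therefore absolutely continuous, by (F1). Using a countable dense set of $\mathbf f$, we find that for almost every $k$,
$$
\Sigma_k(N)(\mathbf f,0)=0\qquad\text{for all }\mathbf f\in\overline{\operatorname{Ran}\mathcal C^*}.
$$
Next,
$$
R_k(z)(ik\mathcal C^*\mathbf v,0)=(0,\mathbf v)+zR_k(z)(0,\mathbf v),
$$
so $d\Sigma_k(\xi)(ik\mathcal C^*\mathbf v,0)=\xi\,d\Sigma_k(\xi)(0,\mathbf v)$. For the same $k$, it follows by density that $\Sigma_k(N\setminus\{0\})(0,\mathbf v)=0$ for all $\mathbf v\in L^2$.

**Step 2: the zero frequency.** As $\eta\downarrow0$, $\mathbf V_\eta=-i\eta R_k(i\eta)\mathbf U_0$ tends to $\Sigma_k(\{0\})\mathbf U_0$. The operator $-iM(i\eta)$ is positive. By (1.3),
$$
\|M(i\eta)\mathbf V_\eta\|^2\le\eta\,\|M(i\eta)\|\,\|\mathbf U_0\|^2\longrightarrow0,
$$
because no phase has an atom at $0$. Thus $k\mathbb A\mathbf V_\eta=M\mathbf V_\eta-i\eta\mathbf U_0\to0$, and $\Sigma_k(\{0\})\mathbf U_0\in\ker\mathbb A$.

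Together with Step 1, this shows that for almost every $k$ and all $\mathbf U_0\perp\ker\mathbb A$, the measure $\sigma=\langle\Sigma_k\mathbf U_0,\mathbf U_0\rangle$ satisfies
$$
\sigma(N)=0.\tag{7.2}
$$

**Step 3: an estimate by the absorbing phases.** For decay in the mean, call phase $j$ *absorbing at $\omega$* if $J_{e,j}(\omega)=\infty$. For decay of $\mathcal E(t)$, call it absorbing if $\operatorname{Im}a_j(\omega)>0$. Let $D_\omega$ be the union of the absorbing phases.

The hypotheses provide a null set $N\supset\bigcup_j\mathcal N_j$, independent of $k$, with the following property for $\omega\notin N$. In case 1, every non-absorbing phase has $\varepsilon_j(\omega)<0$. In case 2, $D_\omega=D$.

Fix $\omega\notin N$, and let $(\mathbf e,\mathbf h)=R_k(z)\mathbf F$ with $\mathbf F=(\mathbf f,\mathbf g)$. We claim that for $z$ near $\omega$ in a nontangential cone,
$$
\|R_k(z)\mathbf F\|\le C\big(\|\mathbf F\|+\|\mathbf e\|_{L^2(D_\omega)}\big),\tag{7.3}
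$$
with $C$ independent of $z$ and $\mathbf F$. Note that the $a_j(z)$ are bounded there.

In case 1, the equations give
$$
\bar z\,\|\mathbf h\|^2-\langle a\mathbf e,\mathbf e\rangle=\langle\mathbf f,\mathbf e\rangle-\langle\mathbf h,\mathbf g\rangle.
$$
Divide by $\omega$ and take real parts. Outside $D_\omega$, $-\operatorname{Re}a/\omega$ is bounded below by a positive constant, and (7.3) follows.

In case 2, the non-zero spectrum of $\mathbb A$ consists of isolated eigenvalues of finite multiplicity [17]. The eigenfields are real analytic, so $\|\mathbf e\|_{L^2(D)}$ is a norm on each of these eigenspaces. Hence
$$
\|(\mathbf e,\mathbf h)\|\le C\big(\|(k\mathbb A-\omega)(\mathbf e,\mathbf h)\|+\|\mathbf e\|_{L^2(D)}\big).
$$
Now $(k\mathbb A-\omega)(\mathbf e,\mathbf h)=\mathbf F+(z-\omega)(\mathbf e,\mathbf h)+((a-z)\mathbf 1_D\mathbf e,0)$. This gives (7.3).

From now on, fix $k$ for which (7.2) holds.

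**Step 4: decay of the energy.** Here (1.3) gives $c\|\mathbf e\|_{L^2(D_\omega)}^2\le\|R_k\mathbf F\|\,\|\mathbf F\|$. By (7.3), $R_k(\omega+i\eta)$ stays bounded as $\eta\downarrow0$. The increasing compact sets
$$
X_n=\Big\{\omega\in[-n,n]:\ \sup_{0<\eta\le1}\|R_k(\omega+i\eta)\|\le n\Big\}
$$
therefore cover $\mathbb R\setminus N$.

By (F1), $\|\Sigma_k(X)\|\le n|X|/\pi$ for Borel sets $X\subset X_n$. So the Hilbert space valued measure $\Sigma_k\mathbf U_0$ has a bounded density on $X_n$, whose Fourier transform tends to $0$ in norm. By (1.5),
$$
\limsup_{t\to\infty}2\mathcal E(t)\le\sigma(\mathbb R\setminus X_n).
$$
The right side tends to $0$ as $n\to\infty$, by (7.2).

**Step 5: decay in the mean.** For $\mathbf U_0\ne0$, set
$$
I(z)=\operatorname{Im}\langle R_k(z)\mathbf U_0,\mathbf U_0\rangle,\qquad r(z)=\frac{\operatorname{Im}z\,\|R_k(z)\mathbf U_0\|^2}{I(z)}\in[0,1].
$$
By (1.3) and (7.3),
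$$
r(z)\le C\Big(\frac{\operatorname{Im}z\,\|\mathbf U_0\|^2}{I(z)}+\sum_{j\text{ absorbing}}\frac{\operatorname{Im}z}{\operatorname{Im}a_j(z)}\Big).
$$
At $\sigma$-almost every $\omega$, (F1) shows that $I$ has a nontangential limit in $(0,\infty]$. By (F2) and (7.2), $r$ tends nontangentially to $0$ at $\sigma$-almost every point. Using (1.6) with $\eta=1/T$, we get
$$
\frac1T\int_0^T\mathcal E\,dt\le\int(rI)(x+i\eta)\,dx=\iint r(\omega+\eta y+i\eta)\,\frac{dy}{1+y^2}\,d\sigma(\omega).
$$
This tends to $0$ by dominated convergence. ∎

**Remark 7.2.** Exceptional dilations do occur. Take $d\nu_e=c(\xi^2-1)^2\mathrm e^{-\xi^2}d\xi$ with $c>0$ small. Then (WD) holds and $1\in\mathcal T$. Fill a bounded Lipschitz cavity with this medium, and dilate it so that $\kappa(1)$ is an eigenvalue of $\mathbb A$. The corresponding mode is governed by (2.1) with $k=\kappa(1)$. By Lemma 4.1 its measure has an atom, so its mean energy does not tend to zero.

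## Appendix A. Rajchman families

**Lemma A.1.** *Let $(\sigma_k)$ be a positive Rajchman family. Let $(\sigma_k')$ be a measurable family with uniformly bounded total variation, such that $\sigma_k'\ll\sigma_k$ for almost every $k$. Then $(\sigma_k')$ is a Rajchman family.*

*Proof.* Let $K$ be a bounded interval, and let $\sigma$ be the finite measure $d\sigma_k(\omega)\,dk$ on $K\times\mathbb R$. By the Radon–Nikodym theorem, $\sigma_k'=f(k,\cdot)\sigma_k$ for almost every $k\in K$, with $f\in L^1(\sigma)$.

The functions $\mathrm e^{i(xk+y\omega)}$, $x,y\in\mathbb R$, span a dense subspace of $L^1(\sigma)$, because a finite measure is determined by its Fourier transform. If $f$ is one of these functions, then
$$
\int_K\big|\widehat{f(k,\cdot)\sigma_k}(t)\big|\,dk=\int_K|\widehat\sigma_k(t-y)|\,dk\longrightarrow0.
$$
For any $f$, the left side is at most $\|f\|_{L^1(\sigma)}$, uniformly in $t$. The result follows by density. ∎
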